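\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Grothendieck rings in the Verlinde category]{Grothendieck Rings of General Linear and Queer Groups in the Verlinde Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Grothendieck ring of $GL(X)$ for every object $X$ of the Verlinde category $\Ver_p$, $p\ge5$, and the complex span of the characters of the queer group $Q(X)$. The cancellation property of supersymmetric polynomials is replaced by an exchange condition which involves derivatives of higher order. The completed local rings of the complexified Grothendieck ring are completions of equivariant cohomology rings of Spaltenstein varieties.
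\end{abstract}
\maketitle

\section{Introduction}

Taking characters identifies the Grothendieck ring of a reductive group with the Weyl group invariants in a ring of Laurent polynomials. Characters of supergroups satisfy additional cancellation conditions. These were found by Sergeev and Veselov in the basic classical case \cite{SV}, by Im, Reif and Serganova in the periplectic case \cite{IRS}, and by Reif in the queer case \cite{R}; see also \cite{GSS}.

In characteristic zero, supergroups account for all symmetric tensor categories of moderate growth \cite{D}. In characteristic $p$ they do not. By Coulembier, Etingof and Ostrik \cite{CEO}, the Frobenius exact ones come from group schemes in the Verlinde category $\Ver_p$, and the basic such group schemes are the groups $GL(X)$. Here we find their Grothendieck rings.

Fix a prime $p\geq5$ and an object $X=L_{m_1}\oplus\dots\oplus L_{m_n}$, where $L_1,\dots,L_{p-1}$ are the simple objects of $\Ver_p$. Let $\mu_p\subset\C^\times$ be the group of $p$-th roots of unity. Let $Y_m$ be the variety of $m$-element subsets $A\subset\C^\times$ which lie in one coset of $\mu_p$. Characters of $GL(X)$ are functions $f(A_1,\dots,A_n)$ on
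\[
Y=Y_{m_1}\times\dots\times Y_{m_n}.
\]
They belong to the ring $\cO_\Z(Y)$ of functions given by integral Laurent polynomials that are symmetric in the elements of each $A_i$. Denote by $q_i$ the common $p$-th power of the elements of $A_i$, and put
\[
B=\C[q_1^{\pm1},\dots,q_n^{\pm1}],\qquad P_k=\sum_{i=1}^n\sum_{x\in A_i}x^k\quad(k\in\Z).
\]
The Weyl group $W\subseteq S_n$ permutes the indices with equal $m_i$.

We say that $f$ satisfies the \emph{exchange condition} if the following holds. Take $i\ne j$ and subsets $\alpha,\beta\subset\mu_p$ of sizes $m_i,m_j$. Take $r\ge1$ and distinct elements $a_1,\dots,a_r\in\alpha\setminus\beta$ and $b_1,\dots,b_r\in\beta\setminus\alpha$. Let $\tau_I$ be the product of the transpositions $(a_k\,b_k)$, $k\in I$. Then
\begin{equation}\label{exchange}
\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\,f\big|_{A_i=u\,\tau_I(\alpha),\ A_j=v\,\tau_I(\beta)}
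\quad\text{is divisible by }(u-v)^r.
\end{equation}

\begin{thm}\label{mainGL}
The Grothendieck ring of $\Rep GL(X)$ is isomorphic to
\[
\{f\in\cO_\Z(Y)^W : f\text{ satisfies the exchange condition}\}.
\]
Its complexification is generated by $B^W$ and the $P_k$, $k\in\Z$, and is a free $B^W$-module of rank $\prod_i\binom p{m_i}$.
\end{thm}

For $A\in Y_m$, let $A'\in Y_{p-m}$ be the negative of the complement of $A$ in its coset. Replacing a summand $L_m$ by $L_{p-m}$ does not change $Q(X)$, so the next theorem covers all these groups.

\begin{thm}\label{mainQ}
Suppose that $m_i<p/2$ for all $i$. The $\C$-span of the characters of $Q(X)$ consists of those $f\in\cO(Y)^W$ which satisfy the exchange condition, and which for each $j$ also satisfy it as functions of $A_1,\dots,A_j',\dots,A_n$. This ring is generated by $B^W$ and the $P_k$ with $k$ odd.
\end{thm}

For the supergroup $Q(n)$ the condition says that $f|_{x_1=-x_2=t}$ is a Laurent polynomial in $t^p$. For fixed $f$ and large $p$, this is the condition of \cite{R}. The analogous notion of supersymmetry for $GL(m|n)$ in characteristic $p$ is studied in \cite{GMZ}. Conditions of order $r\ge2$ never occur for supergroups.

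The closest earlier work on $GL(X)$ is by Venkatesh \cite{V}, who classified the simple modules, and by Utiralova \cite{U}, who studied odd reflections and translation functors by reduction to the case of two summands. To our knowledge, the Grothendieck ring was not described for general $X$. We do not compute individual irreducible characters. For $Q(X)$ we determine neither the integral form of the ring nor the kernel of the character map.

We derive \eqref{exchange} from the case $n=2$. There a Dirac operator shows that translation functors act on characters by difference operators, and the exchange condition holds because these operators create no poles. For the converse, we exhibit a ring of virtual characters and identify it locally with equivariant cohomology of Spaltenstein varieties. A theorem of Brundan and Ostrik \cite{BO} then reduces the comparison to codimension one. The queer case follows by restriction to general linear subgroups. The last section concerns the Weyl groupoid.

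\section{The groups and their representations}

\subsection{Preliminaries}
Let $\Bbbk$ be an algebraically closed field of characteristic $p$. The category $\Ver_p$ is the semisimplification of $\Rep_\Bbbk(\Z/p)$, and $L_m$ is the image of the Jordan block of size $m$; see \cite{O}. The object $L_1$ is the unit and $\Pi=L_{p-1}$ is an odd line. One has $\Pi\otimes L_m=L_{p-m}$, and $\Sym^pL_m=0$ for $m>1$.

The group scheme $GL(X)$ contains $T=\prod_iGL(L_{m_i})$. We write $V$ for the tautological representation, and $V|_T=V_1\oplus\dots\oplus V_n$. For $G=GL(X)$ or $T$, let $\Rep G$ be the category of finite length representations in $\Ver_p$ on which the two actions of the fundamental group of $\Ver_p$ agree. An arbitrary representation in $\Ver_p$ has the form $\bigoplus_sM_s\otimes L_s$, where $M_s\in\Rep G$ and $G$ acts trivially on $L_s$.

We use two results from \cite{V,U}.
\begin{enumerate}
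\item[(A)] The symmetric tensor category $\Rep GL(L_m)$ is the semisimplification of the category of tilting $GL_m(\Bbbk)$-modules, with matching tautological objects. Its simple objects $V_\lambda$ are indexed by the dominant $\lambda\in\Z^m$ with $\lambda_1-\lambda_m\le p-m$.
\item[(B)] Number the summands of $X$ so that isomorphic ones are adjacent. The scalars in the factors of $T$ give each module a $\Z^n$-grading. For a simple object of $\Rep GL(X)$, the component of lexicographically highest degree is a simple $T$-module, which determines the object.
\end{enumerate}

The queer group $Q(X)$ is the centralizer in $GL(X\otimes(L_1\oplus\Pi))$ of the odd involution of $L_1\oplus\Pi$. It contains $GL(X)$. Suppose that $X'$ is obtained by tensoring some summands of $X$ with $\Pi$. The Clifford module $L_1\oplus\Pi$ is isomorphic to its parity shift. Hence $Q(X')\cong Q(X)$, and this isomorphism identifies the two subgroups $T$.

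\subsection{Characters}
The map $Y_m\to\C^\times$ given by the common $p$-th power $q$ is finite \'etale of degree $\binom pm$. Put
\[
\widetilde Y_m=\{x\in(\C^\times)^m:x_1^p=\dots=x_m^p\},\qquad d_\ell(x)=\det(x_j^{\ell_i})\quad(\ell\in\Z^m).
\]
The alternating functions on $\widetilde Y_m$ form the $m$-th exterior power of $\C[x^{\pm1}]$ over $\C[x^{\pm p}]$. So the $d_\ell$ with $\ell_1>\dots>\ell_m>\ell_1-p$ are a basis of this space. Any other $d_\ell$ is zero or, up to sign, a basis element with the same multiset of exponents modulo $p$.

Dividing by the Vandermonde determinant, we see that the Schur functions $s_\lambda$, with $\lambda$ as in (A), form a basis of $\cO_\Z(Y_m)$. The straightening just described is the one in the fusion rule for tilting modules \cite{GM}. Therefore $V_\lambda\mapsto s_\lambda$ defines a ring isomorphism
\[
\ch:K_0(\Rep T)\longrightarrow\cO_\Z(Y),
\]
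and the image of a tilting module has its usual character, restricted to $Y$.

For an arbitrary representation in $\Ver_p$ we set
\[
\ch\Big(\bigoplus_s M_s\otimes L_s\Big)=\sum_s\mathrm{FPdim}(L_s)\ch M_s.
\]
In particular $\ch(\Pi\otimes M)=\ch M$. Characters of a group $G\supseteq T$ are defined by restriction, and $J(G)\subseteq\cO(Y)$ denotes their $\C$-span. By (B), the character map is injective on $K_0(\Rep GL(X))\otimes\C$. Since $W$ is realized by automorphisms of $X$, we have $J(GL(X))\subseteq\cO(Y)^W$.

\begin{lem}\label{flip}
Under the identification $GL(L_m)=GL(\Pi\otimes L_m)$, characters correspond by the change of variable $A\mapsto A'$.
\end{lem}
\begin{proof}
The ring $K_0(\Rep GL(L_{p-m}))$ is generated by the exterior powers of degree $k\le p-m$ and the inverse of the top one. We have $\Lambda^k(\Pi\otimes V)=\Pi^{\otimes k}\otimes\Sym^kV$. Thus it suffices to check that $e_k(A')=h_k(A)$ for these $k$. This follows from
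\[
\prod_{x\in A'}(1+tx)\prod_{x\in A}(1-tx)=1-qt^p.\qedhere
\]
\end{proof}

\subsection{Exterior powers and Frobenius twists}

\begin{lem}\label{lower}
The ring $J(GL(X))$ contains $B^W$ and all the $P_k$.
\end{lem}
\begin{proof}
Let $\mathsf A^k(M)$ be the image of $\sum_{\sigma\in S_k}\mathrm{sgn}(\sigma)\sigma$ on $M^{\otimes k}$. Factoring this sum through shuffles gives
\[
\mathsf A^k(M\oplus M')=\bigoplus_j\mathsf A^j(M)\otimes\mathsf A^{k-j}(M').
\]
For $k<p$ the character of $\mathsf A^k(V_i)$ is $e_k(A_i)$. Also $\mathsf A^{m_i+1}(V_i)=0$; when $m_i=p-1$, this holds because the operator acts on the $p$-th power of an odd line as $p!$. Hence $\mathsf A^k(V_i)=0$ for all $k>m_i$. It follows that $\ch\mathsf A^k(V)$ is the $k$-th elementary symmetric function of the multiset $A_1\sqcup\dots\sqcup A_n$. These modules and their duals produce all the $P_k$.

Next, let $\mathcal A$ be a commutative algebra in the ind-completion of $\Ver_p$, and let $I$ be the ideal generated by its simple subobjects not isomorphic to $L_1$. An element of the ordinary ring $\mathrm{Hom}(L_1,\mathcal A)$ which lies in $I$ is a sum of elements of products $L\cdot L'$ with $L\not\cong L_1$ simple. Its $p$-th power vanishes since $\Sym^pL=0$. So taking $p$-th powers defines a natural homomorphism $(\mathcal A/I)^{(1)}\to\mathcal A$, compatible with tensor products. For $\mathcal A=\cO(GL(X))$ it gives a homomorphism
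\[
GL(X)\longrightarrow\prod_mGL_{n_m}^{(1)},
\]
where $n_m$ is the multiplicity of $L_m$ in $X$.

For $X=L_m$ this is an invertible representation of degree $p$. The invertible objects in (A) are the vertices of the alcove, twisted by powers of the determinant. Only $\lambda=(p-m+1,1^{m-1})$ among them has degree $p$, and its character is $(-1)^{m-1}q$. By naturality, for general $X$ the pullback of the vector representation of $GL_{n_m}^{(1)}$ is a sum of $T$-modules with characters $(-1)^{m-1}q_i$, $m_i=m$. Pulling back its exterior powers and their duals gives generators of $B^W$.
\end{proof}

\section{The ring of characters for general linear groups}

Let $E\subseteq\cO(Y)$ be the $B$-submodule defined by the exchange condition. Let $R\subseteq\cO(Y)$ be the $B$-subalgebra generated by the $P_k$. We prove that $J(GL(X))\subseteq E$, and then that $E=R$.

\subsection{Difference operators}
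In this subsection $X=L_m\oplus L_{m'}$ and $N=m+m'\le p$. Let $z=(z_1,\dots,z_N)=(x,y)$ be the coordinates on $\widetilde Y_m\times\widetilde Y_{m'}$, and put $\Delta=\prod_{i<j}(z_i-z_j)$. For $f\in\cO(Y)$ we regard $\Delta f$ as a function on this space, alternating in $x$ and in $y$. We grade such functions by $\mathbb F_p$, assigning to $d_{\ell_1,\dots,\ell_m}(x)\,d_{\ell_{m+1},\dots,\ell_N}(y)$ the degree
\[
c(\ell)=\sum_{i=1}^N\big(\ell_i(\ell_i-N+1)-(N-i)(1-i)\big).
\]

The next lemma adapts Parthasarathy's computation \cite{P}.

\begin{lem}\label{dirac}
If the Casimir operator has a single eigenvalue $\chi$ on $M\in\Rep GL(X)$, then every term of $\Delta\ch M$ has degree $\chi$.
\end{lem}
\begin{proof}
Let $H=GL_m\times GL_{m'}\subset GL_N$ over $\Bbbk$, and let the indices $a,b$ range over $1\le a\le m<b\le N$. Let $S$ be the exterior algebra on the span of the matrix units $E_{ba}$. By the Cauchy formula, its character is the sum of the characters of $V_\lambda^*\boxtimes V_{\lambda^t}$, where $\lambda$ fits in an $m\times m'$ rectangle. As $N\le p$, these highest weights lie in the fundamental alcove. So $S$ is a semisimple tilting $H$-module.

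Let $\psi_{ab}$ be exterior multiplication by $E_{ba}$ and let $\psi_{ab}^*$ be the dual contraction. Write $\sum'$ for summation over the entries of the two diagonal blocks, and define
\begin{gather*}
D=\sum_{a,b}(E_{ab}\otimes\psi_{ab}+E_{ba}\otimes\psi^*_{ab}),\\
C=\sum_{i,j}E_{ij}E_{ji},\qquad
C'={\sum}'E_{ij}E_{ji}+\sum_{a,b}(E_{aa}-E_{bb}).
\end{gather*}
On the highest weight $\kappa$, the element $C'$ acts by $c(\ell)$, where $\ell_i=\kappa_i+N-i$. It acts on $S$ by zero. Indeed, if $\gamma$ is the sum of the contents of $\lambda$, its eigenvalue on $V_\lambda^*\boxtimes V_{\lambda^t}$ is $(m|\lambda|+2\gamma)+(m'|\lambda|-2\gamma)-N|\lambda|$. The Lie and Clifford relations give
\[
D^2=\sum_{a,b}E_{ba}E_{ab}\otimes1-{\sum}'E_{ij}\otimes E_{ji},\qquad C-C'=2\sum_{a,b}E_{ba}E_{ab}.
\]
Therefore
\begin{equation}\label{square}
2D^2=C\otimes1-C'_{\mathrm{diag}},
\end{equation}
where $C'_{\mathrm{diag}}$ denotes $C'$ acting through the coproduct.

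By (A) there is a symmetric monoidal functor $\Phi$ from tilting $H$-modules to $\Rep T$. It sends $\mathfrak{gl}_N$ to $\mathfrak{gl}(X)$ and the action of $\mathrm{Lie}\,H$ to that of $\mathrm{Lie}\,T$. All the tensors and relations used above are morphisms, or identities between morphisms, of tilting $H$-modules. Applying $\Phi$, we obtain a $T$-endomorphism $D$ of $M\otimes\Phi(S)$ which changes the parity of the exterior degree and satisfies \eqref{square}. It is invertible on each isotypic component with $c(\ell)\ne\chi$. Such components therefore cancel in
\[
\ch M\cdot(\ch S^{\mathrm{even}}-\ch S^{\mathrm{odd}})=\ch M\cdot\prod_{a,b}(1-z_b/z_a).
\]
Multiply by $\prod_az_a^{m'}$ and by the Vandermonde determinants in $x$ and in $y$ to conclude.
\end{proof}

For a Laurent polynomial $\varphi$ in one variable and $\zeta\in\mu_p$, put
\[
(D_{\varphi,\zeta}F)(z)=\sum_{i=1}^N\varphi(z_i)\,F(z_1,\dots,\zeta z_i,\dots,z_N).
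\]
These operators express on characters the action of affine $\mathfrak{sl}_p$ by translation functors, for which see \cite{CR,U}.

\begin{lem}\label{difference}
If $\zeta\ne1$, then $D_{\varphi,\zeta}$ preserves $\Delta\cdot J(GL(X))$.
\end{lem}
\begin{proof}
Let $M$ be simple, with Casimir eigenvalue $\chi$. Passing to $M\otimes V$ multiplies $\Delta\ch M$ by $\sum_iz_i$, that is, it raises one exponent by $1$ in all possible ways. Raising $\ell_i$ adds $2\ell_i+2-N$ to $c(\ell)$. Apply Lemma \ref{dirac} to the generalized Casimir eigenspaces of $M\otimes V$. We find that, for each $j\in\Z/p$, the sum of the terms in which an exponent congruent to $j$ was raised lies in $\Delta\cdot J(GL(X))$. Adding these sums with coefficients $\zeta^j$ proves the claim for $\varphi(z)=z$.

The space is also stable under multiplication by $P_{\pm1}$, and
\[
[P_{\pm1},D_{z^k,\zeta}]=(1-\zeta^{\pm1})D_{z^{k\pm1},\zeta}.
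\]
This gives the claim for all $\varphi$.
\end{proof}

\subsection{The exchange condition}

\begin{prop}\label{upper}
For every $X$, one has $J(GL(X))\subseteq E$.
\end{prop}

The mechanism is already visible in the following case.

\begin{example}
Let $X=L_1\oplus L_2$, let $f$ be a character, and let $a,b,c\in\mu_p$ be distinct. By Lemma \ref{difference}, $D_{\varphi,b/a}(\Delta f)$ is a multiple of $\Delta$, so it vanishes at $(ua;ua,uc)$. Choose $\varphi$ with $\varphi(ua)=1$ and $\varphi(uc)=0$. Then
\[
(\Delta f)(ub;ua,uc)+(\Delta f)(ua;ub,uc)=0.
\]
The two values of $\Delta$ are opposite and nonzero, so the two values of $f$ agree. This is \eqref{exchange} for $r=1$.
\end{example}

\begin{proof}[Proof of Proposition \ref{upper}]
Restrict to the product of $GL(L_{m_i}\oplus L_{m_j})$ and the remaining factors of $T$. Taking multiplicity spaces for the latter reduces us to $X=L_m\oplus L_{m'}$. Condition \eqref{exchange} is invariant under $(A_1,A_2)\mapsto(A_1',A_2')$. By Lemma \ref{flip}, we may replace $X$ by $\Pi\otimes X$ if necessary and assume that $m+m'\le p$.

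Fix a character $f$ and $\alpha,\beta,a_k,b_k$ as in \eqref{exchange}. Put $\delta=u-v$ and $s=|\alpha\cap\beta|$, and let $f_I=f(u\tau_I(\alpha),v\tau_I(\beta))$. It suffices to check divisibility in $K=\C[[u-1,v-1]]$.

Let $\beta^\circ$ be obtained from $\beta$ by replacing each $b_k$ by $a_k$. Fix a large integer $e$. Choose $\varphi_k$ so that $\varphi_k-1$ vanishes to order $e$ at $a_k$, and $\varphi_k$ vanishes to order $e$ at the other points of $\mu_p$. Evaluate
\begin{equation}\label{product}
D_{\varphi_1,b_1/a_1}\cdots D_{\varphi_r,b_r/a_r}(\Delta f)
\end{equation}
at $(u\alpha,v\beta^\circ)$, with the coordinates in a fixed order. Since $|\alpha\cap\beta^\circ|=s+r$, Lemma \ref{difference} shows that the result is divisible by $\delta^{s+r}$.

Modulo $(u-1,v-1)^e$, the $k$-th operator either moves the coordinate $ua_k$ to $ub_k$, or moves $va_k$ to $vb_k$. Let $I$ be the set of $k$ for which the first move is made. At the resulting point, $f$ takes the value $f_I$. Write the value of $\Delta$ there as $(-1)^{|I|}\delta^sw_I$. Since $e$ is arbitrary, we obtain
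\[
\sum_I(-1)^{|I|}w_If_I\in\delta^rK.
\]
The same argument applies to any subset $U$ of the $r$ pairs, and gives
\begin{equation}\label{mobius}
\sum_{I\subseteq U}(-1)^{|I|}w_If_I\in\delta^{|U|}K.
\end{equation}

It remains to remove the factors $w_I$. Consider $K$-valued functions of $I$, and let $\theta_k$ be the indicator function of $k\in I$. The subring
\[
\mathcal K=K[\delta\theta_1,\dots,\delta\theta_r]=\bigoplus_U K\,\delta^{|U|}\prod_{k\in U}\theta_k
\]
is local. By M\"obius inversion, \eqref{mobius} says exactly that $wf\in\mathcal K$.

For each $k\in I$, interchange in $\Delta$ the two coordinates near $a_k$ and $b_k$. This accounts for the sign $(-1)^{|I|}$. Afterwards, for every $I$, these two positions contain $a_k(u-\delta\theta_k)$ and $b_k(v+\delta\theta_k)$. So all coordinates lie in $\mathcal K$. Exactly $s$ factors of $\Delta$ are nonzero constant multiples of $\delta$, and the others are units of $\mathcal K$. Hence $w\in\mathcal K^\times$, and $f\in\mathcal K$. The coefficient of $\theta_1\cdots\theta_r$ in $f$ is thus divisible by $\delta^r$, which is \eqref{exchange}.
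\end{proof}

\subsection{Spaltenstein varieties}\label{local}
We describe the completion of $R$ at a point $q^0\in(\C^\times)^n$. Choose $p$-th roots $u_i^0$ of the $q_i^0$, with $u^0_i=u^0_j$ whenever $q^0_i=q^0_j$. Write $q_i=q_i^0(1+t_i)^p$, so that $\widehat B=\C[[t_1,\dots,t_n]]$. Then $\cO(Y)\otimes_B\widehat B$ is the ring of $\widehat B$-valued functions on the finite set of tuples $(A_i^0)$ with $A_i^0\subset u_i^0\mu_p$ and $|A_i^0|=m_i$. Here $A_i=(1+t_i)A_i^0$.

Let $Z=\bigcup_iu_i^0\mu_p$. For $z\in Z$ and $k\ge0$ put
\[
P_{z,k}=\sum_{i:\ z\in A_i^0}t_i^k.
\]
The algebra $R$ is generated over $B$ by the sums $\sum_i\sum_{z\in A_i^0}\varphi(z(1+t_i))$. A Laurent polynomial $\varphi$ can have arbitrary finite jets at the points of $Z$, and submodules of finitely generated $\widehat B$-modules are closed. Hence $\widehat R=R\otimes_B\widehat B$ is the $\widehat B$-algebra generated by the $P_{z,k}$. The function $P_{z,0}$ is the number $\nu_z$ of sets that contain $z$. So $\widehat R$ splits as $\prod_\nu\widehat R_\nu$, according to the values $\nu=(\nu_z)$.

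Assume first that all the $q_i^0$ are equal, and number the points of $Z$ from $1$ to $p$. Let $\xi$ be a complex nilpotent matrix with Jordan blocks of sizes $m_1,\dots,m_n$. The Spaltenstein variety $\mathcal S_\nu$ consists of the flags
\[
0=F_0\subseteq F_1\subseteq\dots\subseteq F_p=\C^{m_1+\dots+m_n},\qquad
\dim F_z/F_{z-1}=\nu_z,\quad \xi F_z\subseteq F_{z-1}.
\]
The torus $\mathbb T=(\C^\times)^n$ acts on it by scaling the Jordan blocks. For general $q^0$, let $\mathcal S_\nu$ be the product of such varieties, one for each distinct value of the $q_i^0$.

\begin{lem}\label{spalt}
One has $\widehat R_\nu\cong H^*_{\mathbb T}(\mathcal S_\nu,\C)\otimes_{\C[t_1,\dots,t_n]}\widehat B$. Moreover, $R$ is a projective $B$-module.
\end{lem}
\begin{proof}
By \cite{BO}, the cohomology of a Spaltenstein variety is generated by the Chern classes of the bundles $F_z/F_{z-1}$. In particular it vanishes in odd degrees. So $H^*_{\mathbb T}(\mathcal S_\nu)$ is free over $\C[t_1,\dots,t_n]$, is generated by the equivariant Chern classes, and embeds in the equivariant cohomology of the fixed locus.

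A fixed flag is a direct sum of flags in the Jordan blocks. In a single block the subspaces are determined by their dimensions, and $\xi F_z\subseteq F_{z-1}$ means that the dimension grows by at most one at each step. Let $A_i^0$ be the set of steps at which it grows in the $i$-th block. This identifies the fixed points with the tuples $(A_i^0)$ of type $\nu$. At such a point the weights of $F_z/F_{z-1}$ are the $t_i$ with $z\in A_i^0$. Thus the image of $H^*_{\mathbb T}(\mathcal S_\nu)$ is generated by the $P_{z,k}$. This proves the isomorphism, and shows that every completion of $R$ is free.
\end{proof}

The reduction to codimension one in the next proof is the one familiar from the Chang--Skjelbred lemma \cite{CS}.

\begin{prop}\label{equal}
One has $R=E$.
\end{prop}
\begin{proof}
Lemma \ref{lower} and Proposition \ref{upper} give $R\subseteq E$. The $B$-module $R$ is projective and $E$ is torsion free. So it suffices to prove equality outside a subset of codimension two. We may therefore complete at a point $q^0$ at which at most one pair of coordinates coincide.

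If no two coordinates coincide, then $\nu$ determines the tuple $(A_i^0)$, and $\widehat R$ contains all functions.

Suppose that $q_1^0=q_2^0$, and put $\delta=t_1-t_2$. Now $\nu$ determines the $A_i^0$ for $i>2$, the intersection $A_1^0\cap A_2^0$, and the symmetric difference $\Sigma$ of $A_1^0$ and $A_2^0$. The tuples of type $\nu$ correspond to the subsets $A_1^0\cap\Sigma$ of $\Sigma$ of a fixed size $s$. For $z\in\Sigma$, let $\theta_z$ be the indicator function of $z\in A_1^0$. Then $P_{z,1}=t_2+\delta\theta_z$. Hence $\widehat R_\nu$ contains $\delta^j\mathcal P_j$, where $\mathcal P_j$ is the space of polynomial functions of degree at most $j$ in the $\theta_z$.

Under the symmetric group of $\Sigma$, the functions on $s$-element subsets decompose as the sum of the Specht modules $S^{(|\Sigma|-i,i)}$ for $0\le i\le\min(s,|\Sigma|-s)$, and $\mathcal P_j$ is the sum of those with $i\le j$. Consider the operators
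\begin{equation}\label{ops}
(1-\tau_1)\cdots(1-\tau_{j+1}),
\end{equation}
where the $\tau_k$ are disjoint transpositions of $\Sigma$. If $i>j$, one of them multiplies a polytabloid in $S^{(|\Sigma|-i,i)}$ by $2^{j+1}$. So their common kernel, which is a submodule, lies in $\mathcal P_j$.

Let $f\in E$, and expand its component of type $\nu$ as $\sum_j\delta^jf_j$, where $f_j$ takes values in $\C[[t_2,\dots,t_n]]$. We claim that the operators \eqref{ops} annihilate $f_j$. At a subset which is moved by every $\tau_k$, this follows from \eqref{exchange} with $r=j+1$. At any other subset the terms cancel in pairs. Therefore $f_j\in\mathcal P_j\otimes\C[[t_2,\dots,t_n]]$ for all $j$. Since $\mathcal P_s$ contains all functions, the component lies in $\sum_{j\le s}\widehat B\,\delta^j\mathcal P_j\subseteq\widehat R_\nu$.
\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem \ref{mainGL}]
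The $P_k$ are $W$-invariant, so averaging over $W$ shows that $R^W$ is generated by $B^W$ and the $P_k$. By Lemma \ref{lower} and Propositions \ref{upper} and \ref{equal},
\[
R^W\subseteq J(GL(X))\subseteq E^W=R^W.
\]
By (B), the character of a simple module is one basis element of $\cO_\Z(Y)$ plus terms of lower degree, and different simple modules have different leading terms. So a complex combination of simple characters lies in $\cO_\Z(Y)$ only if its coefficients are integers. The Grothendieck ring is therefore $E^W\cap\cO_\Z(Y)$.

Finally, $B$ is free over $B^W$. By Lemma \ref{spalt}, $R$ and its direct summand $R^W$ are projective over $B^W$. Projective modules of finite rank over $B^W$, a tensor product of polynomial and Laurent polynomial rings, are free by the Quillen--Suslin--Swan theorem. Over the locus where the $q_i$ are distinct, $R=\cO(Y)$ and $W$ acts freely on the base. Hence the rank is $\prod_i\binom p{m_i}$.
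\end{proof}

\section{The ring of characters for queer groups}

Assume that $m_i<p/2$ for all $i$. Let $E_Q\subseteq\cO(Y)$ be the $B$-submodule defined by the exchange conditions in Theorem \ref{mainQ}. Let $R_Q$ be the $B$-algebra generated by the $P_k$ with $k$ odd.

Call $X'$ a \emph{parity change} of $X$ if it is obtained by tensoring some summands with $\Pi$. Through Lemma \ref{flip} we view the ring $E(X')=R(X')$ of Proposition \ref{equal} as a subring of $\cO(Y)$. Condition \eqref{exchange} involves only two sets at a time, and it is unchanged when both are primed. Hence
\begin{equation}\label{intersection}
E_Q=\bigcap_{X'}E(X').
\end{equation}
We shall also use that the $p$-th power of the elements of $A_i'$ is $-q_i$, and that
\begin{equation}\label{odd}
\sum_{x\in A_i'}x^k=\sum_{x\in A_i}x^k\qquad\text{for odd $k$ prime to $p$.}
\end{equation}
If $p$ divides $k$, then $P_k=\sum_im_iq_i^{k/p}$ lies in $B^W$.

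\begin{lem}\label{Qbounds}
One has $R_Q^W\subseteq J(Q(X))\subseteq E_Q^W$ and $R_Q\subseteq E_Q$.
\end{lem}
\begin{proof}
The group $Q(X)$ contains $GL(X')$ for every parity change $X'$. So Proposition \ref{upper} and \eqref{intersection} give $J(Q(X))\subseteq E_Q^W$.

Restriction from $GL(X\oplus\Pi\otimes X)$ to $Q(X)$ evaluates a character at $(A_1,\dots,A_n,A_1',\dots,A_n')$. The objects $X$ and $\Pi\otimes X$ have no common simple summand. Thus Lemma \ref{lower} and \eqref{odd} show that $J(Q(X))$ contains $B^W$ and all the $P_k$ with $k$ odd. These generate $R_Q^W$. Since $R_Q=B\cdot R_Q^W$, the last inclusion follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQ}]
It remains to show that $E_Q\subseteq R_Q$, and we may do so after completing at a point $q^0$. Priming $A_i$ changes the sign of $q_i$. So there is a parity change $X'$ for which no two coordinates of $q^0$ are opposite. For this $X'$, the set $Z$ of Section \ref{local} is disjoint from $-Z$. Therefore odd Laurent polynomials already have arbitrary finite jets at the points of $Z$, and $\widehat R(X')$ is generated over $\widehat B$ by the odd power sums. By \eqref{odd}, \eqref{intersection} and Proposition \ref{equal},
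\[
\widehat E_Q\subseteq\widehat E(X')=\widehat R(X')=\widehat R_Q.\qedhere
\]
\end{proof}

\begin{example}
Let $X=L_1^{\oplus n}$, so that $Q(X)=Q(n)$ and $A_i=\{x_i\}$. The exchange condition for $A_1,A_2$ follows from symmetry. An exchange between $A_1$ and $A_2'$ requires $x_1$ to be the element of the coset that is missing from $A_2'$. This means that $x_1=-x_2=t$, and the exchange replaces $t$ by $\zeta t$ with $\zeta\in\mu_p$. Hence
\[
J(Q(n))=\big\{f\in\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}: f|_{x_1=-x_2=t}\text{ is a Laurent polynomial in }t^p\big\}.
\]
\end{example}

\section{The Weyl groupoid for $GL(X)$}

Sergeev and Veselov present their rings as invariants of a groupoid \cite[Sec.~9]{SV}. The natural analogue here is the groupoid $\mathfrak W$ on the points of $Y$ generated by $W$ and by the following moves. If $q_i=q_j$, one may exchange an element of $A_i\setminus A_j$ with an element of $A_j\setminus A_i$. A function is $\mathfrak W$-invariant exactly when it is $W$-invariant and satisfies \eqref{exchange} for $r=1$.

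\begin{thm}
Let $J=J(GL(X))$.
\begin{enumerate}
\item The $\C$-algebra homomorphisms $J\to\C$ correspond bijectively to the $\mathfrak W$-orbits on $Y$.
\item Let a point of $Y$ lie over $q^0$ and have type $\nu$. The completed local ring of $J$ at this point is the degree completion of $H^*_{\mathbb G}(\mathcal S_\nu,\C)$. Here $\mathbb G$ is the product of the reductive centralizers of the nilpotent matrices defining $\mathcal S_\nu$.
\item If at most one $m_i$ lies outside $\{1,p-1\}$, then $J=\cO(Y)^{\mathfrak W}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The ring $\cO(Y)$ is finite over $J$, so every homomorphism is an evaluation. The generators of $J$ are constant on orbits. Conversely, suppose that two points give the same homomorphism. After applying an element of $W$, they have the same $q_i$. They also have the same multiset $A_1\sqcup\dots\sqcup A_n$. For each coset, their incidence matrices are thus $0$--$1$ matrices with the same row and column sums. By Ryser's theorem \cite{Ry}, two such matrices are connected by $2\times2$ interchanges, which are our moves.

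(2) The stabilizer in $W$ of the point $(q^0,\nu)$ of $\mathrm{Spec}\,R$ is the stabilizer $W_0$ of $q^0$. It permutes the Jordan blocks of equal size in each matrix, so it is the Weyl group of $(\mathbb G,\mathbb T)$. The completed local ring of $R^W$ is $\widehat R_\nu^{\,W_0}$. Now apply Lemma \ref{spalt} and the equality $H^*_{\mathbb G}=(H^*_{\mathbb T})^{W_0}$.

(3) A condition with $r\ge2$ requires $2\le m_i,m_j\le p-2$.
\end{proof}

In general the groupoid determines the points of the spectrum but not the ring.

\begin{example}
Let $p=5$ and $X=L_2\oplus L_3$. Every function $(q_1-q_2)g$ with $g\in\cO(Y)$ is $\mathfrak W$-invariant. Take complementary sets $\alpha,\beta\subset\mu_5$ and $r=2$. Choose $g$ to be nonzero at exactly one of the four points $(\tau_I(\alpha),\tau_I(\beta))$. Then \eqref{exchange} fails for $(q_1-q_2)g$, so this invariant is not a linear combination of characters.
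\end{example}

\end{document}
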